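\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}[section]

\title{Counting graphs with a sparse excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(H)$ be the supremum of the ratio of edges to vertices over all graphs with no $H$ minor. We prove that if $H$ is a large $2$-connected graph of bounded average degree, then the $H$-minor-free graphs have growth constant $2^{(1+o(1))c(H)}$, and almost all of them resemble a random half of an almost extremal graph. This is an analogue for minors of the theorem of Erd\H{o}s, Frankl and R\"odl. We also show that every addable minor-closed class has, to the same accuracy, the growth constant of a subcritical subclass.
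\end{abstract}

\section{Introduction}

Proper minor-closed classes of graphs are small. Norine, Seymour, Thomas and Wollan \cite{NSTW} proved that such a class has at most $n!\,\gamma^n$ labelled members with $n$ vertices for some constant $\gamma$, and an exponential bound holds for unlabelled graphs \cite{AFS}. If the class is addable, the labelled count is $n!\,(\gamma+o(1))^n$ for a number $\gamma$ called its \emph{growth constant} \cite{MSW}. Formal definitions are given in the next section.

Growth constants have mostly been found one class at a time. The value is about $9.07$ for series-parallel graphs \cite{BGKN} and about $27.2$ for planar graphs \cite{GN}. It is $e2^k$ for $k$-apex forests \cite{KM}, and $2^{k+O(\log k)}$ for graphs of tree-width at most $k$ \cite{BNS}. The smallest possible values were studied in \cite{BNW}. These numbers also govern the shape of a random graph in the class. Georgakopoulos and Wagner \cite{GW} disproved one direction of a conjecture of Noy \cite{Noy} by making blocks that are $k$-apex forests outnumber planar blocks. This gave subcritical, or tree-like, classes that contain all planar graphs. One would like to know in general how many graphs exclude a given minor, and which of them dominate the count.

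The corresponding extremal problem is much better understood. Let $c(H)$ be the supremum of the ratio of edges to vertices over all graphs with no $H$ minor. Its asymptotic value is known for complete graphs \cite{Tho}, for polynomially dense graphs \cite{MT}, for almost all graphs of large average degree \cite{NRTW,TW}, for unbalanced complete bipartite graphs \cite{KO}, and for planar graphs \cite{HKL,HNW}.

When a non-bipartite \emph{subgraph} $H$ is excluded, the two problems have the same answer. Erd\H{o}s, Kleitman and Rothschild \cite{EKR} for cliques, and Erd\H{o}s, Frankl and R\"odl \cite{EFR} in general, showed that there are $2^{(1+o(1))\mathrm{ex}(n,H)}$ such graphs, where $\mathrm{ex}(n,H)$ is their largest number of edges. Writing $\gamma(H)$ for the growth constant of the $H$-minor-free graphs, we can ask the same for minors.

\begin{question}
For which $2$-connected graphs $H$ is $\log_2\gamma(H)$ asymptotic to $c(H)$?
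\end{question}

We prove that this holds for \emph{all} large graphs $H$ of bounded average degree. For these graphs, this determines the best constant in the theorem of \cite{NSTW} up to a factor $1+o(1)$ in the exponent. For instance, if $H$ is planar and $2$-connected, with $h$ vertices and independence number $\alpha(H)$, then
$$\gamma(H)=2^{(1+o(1))\max\{h/2,\;h-\alpha(H)\}}.$$
The two terms come from two kinds of blocks: subgraphs of $K_{h-1}$, and graphs with $h-\alpha(H)-1$ apex vertices over an independent set. Some sparsity assumption is needed, since the asymptotic equality fails for every large regular $H$ of degree at least $(\ln h)^2$.

In Section~\ref{sec:random} we describe the random $H$-minor-free graph for sparse $H$. In particular, it has about half the extremal number of edges. In Section~\ref{sec:ext} we show that every addable minor-closed class of large density has a subcritical subclass, with blocks of order linear in the density, that accounts for almost all of $\log\gamma$. These results concern exponential growth, and they do not decide whether a given class is itself subcritical.

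\section{Density and growth}

Graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\log$ for the logarithm to base $2$. For a class $\G$, let $\G_n$ be the set of its members with vertex set $[n]=\{1,\dots,n\}$. All minor-closed classes are assumed to be proper.

The \emph{density} of $G$ is $e(G)/|G|$. The density of a minor-closed class is the supremum of the densities of its members, which is finite \cite{Mad}. The \emph{excluded minors} of the class are the minor-minimal graphs outside it. The class is \emph{addable} if it is closed under disjoint unions and under adding an edge between different components. Equivalently, all its excluded minors are $2$-connected \cite{McD}. In this case the limit $\gamma(\G)=\lim(|\G_n|/n!)^{1/n}$ exists and is finite \cite{MSW,NSTW}. Our main result is the following.

\begin{theorem}\label{thm:main}
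For all $C,\eps>0$ there is $h_0$ such that the following holds for every graph $H$ with $h\ge h_0$ vertices and at most $Ch$ edges. For every $n$, there are at most $2^{(1+\eps)c(H)n}$ unlabelled $H$-minor-free graphs with $n$ vertices. If $H$ is $2$-connected, then
$$(1-\eps)\,c(H)\le\log\gamma(H)\le(1+\eps)\,c(H).$$
\end{theorem}

The formula for planar $H$ in the introduction follows, because Hendrey, Norin and Wood \cite{HNW} proved that $c(H)=(1+o(1))\max\{h/2,h-\alpha(H)\}$ for planar $H$. We will prove a more general statement, which allows any number of excluded minors.

\begin{definition}
A graph $H$ is \emph{$(\Delta,\beta)$-thin} if it has a set $X$ of vertices such that $H-X$ has maximum degree at most $\Delta$ and
$$\sum_{x\in X}\bigl(1+\ln(1+\deg x)\bigr)\le\beta|H|.$$
A minor-closed class is $(\Delta,\beta)$-thin if all its excluded minors are.
\end{definition}

\begin{theorem}\label{thm:thin}
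For every $\eps>0$ there is $\beta>0$ such that for every $\Delta\ge1$ there is $d_0$ with the following property. A $(\Delta,\beta)$-thin minor-closed class $\G$ of density $d\ge d_0$ contains at most $2^{(1+\eps)dn}$ unlabelled graphs with $n$ vertices, for every $n$. If $\G$ is also addable, then $(1-\eps)d\le\log\gamma(\G)\le(1+\eps)d$.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, $K_{h-1}$ shows that $c(H)\ge(h-2)/2$. Moreover, if $e(H)\le Ch$ and $X$ is the set of vertices of degree greater than $\Delta$, then the sum in the definition is at most $2Ch\sup_{x>\Delta}(1+\ln(1+x))/x$. This is at most $\beta h$ once $\Delta$ is large in terms of $C$ and $\beta$.

Theorem~\ref{thm:thin} also applies to $K_{s,t}$ when $2\le s=o(t/\log t)$, with $X$ the smaller side. In this range $c(K_{s,t})=(1/2+o(1))t$ by \cite{KO}, so $\gamma(K_{s,t})=2^{(1/2+o(1))t}$.

The proof has two parts. First, we cut an arbitrary graph from a class of density $d$ into almost disjoint pieces with $O(d)$ vertices each, in a way that is cheap to describe. Separators were used for counting in \cite{BBK,DN}, but vertex separators alone give pieces of order at least $d^2$ in general, which is too large for us. We therefore delete some edges as well. The closest earlier results are the density increment theorems of \cite{NPS,WY}, which find one small dense subgraph. We need an entire decomposition, with control over its overlaps. Second, pieces of order $O(d)$ can be treated as dense graphs and counted with the regularity lemma, as in \cite{EFR}. The difficulty is that the excluded minor may be as large as the piece. We embed most of it and repair the rest with a set of reserved vertices.

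\section{Proofs}

We will use the standard fact that a set of size $M$ has at most $(e/x)^{xM}$ subsets of size at most $xM$, for $0<x\le1$. For a minor-closed class $\G$ put
$$\sigma_m=\frac1m\log|\G_m|.$$
For $M\ge2$, let $\G[M]$ consist of the graphs in $\G$ all of whose blocks have at most $M$ vertices. If $\G$ is addable and minor-closed, so is $\G[M]$. We begin with the easy direction.

\begin{lemma}\label{lem:lower}
If $\G$ is addable and minor-closed and $1\le m\le M$, then $\log\gamma(\G[M])\ge\sigma_m-\log(4m)$.
\end{lemma}

\begin{proof}
Every graph in $\G_m$ arises from a connected one by deleting a set of bridges, and a graph has fewer bridges than vertices. So $\G_m$ contains at least $2^{-m}|\G_m|$ connected graphs.

Let $n=rm$. Choose an ordered partition of $[n]$ into $r$ sets of size $m$, put a connected graph from $\G$ on each set, and join the smallest vertices of consecutive sets by an edge. The result lies in $\G[M]$. The choices can be recovered from the result, the set of added bridges and the direction of the path that they form. So each graph arises at most $2^n$ times, and
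$$|\G[M]_n|\ge n!\,2^{-n}\Bigl(\frac{2^{-m}|\G_m|}{m!}\Bigr)^{r}\ge n!\,\Bigl(\frac{2^{\sigma_m}}{4m}\Bigr)^n.\qedhere$$
\end{proof}

The next lemma provides a small separator as soon as the order of a graph is a large constant times $d$. Its proof adapts the ball-growing argument of Plotkin, Rao and Smith \cite{PRS}, with a dense bipartite minor taking the place of a complete minor.

\begin{lemma}\label{lem:sep}
There is an absolute constant $N_0$ with the following property. Let $d\ge1$, let $G$ have $n\ge N_0d$ vertices and no minor of density greater than $d$, and put $\varphi=(d/n)^{1/20}$. Then there are a set $S$ of at most $2\varphi n$ vertices and a set $F$ of at most $\varphi dn$ edges such that every component of $G-F-S$ has at most $n/2$ vertices.
\end{lemma}

\begin{proof}
Write $N=n/d=\varphi^{-20}$. All estimates below hold when $N_0$ is large enough.

Suppose first that $N>d^3$. Alon, Seymour and Thomas \cite{AST} proved that an $n$-vertex graph with no $K_t$ minor has a set of at most $t^{3/2}\sqrt n$ vertices whose removal leaves components of order at most $n/2$. We can take $t=\lfloor2d\rfloor+2\le4d$. The set then has size at most $8dn/\sqrt N\le8nN^{-1/6}\le\varphi n$, as required.

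Now suppose that $N\le d^3$, and put
$$k=\lceil\varphi^{-5}\rceil,\qquad b=\lceil\varphi d/8\rceil,\qquad\theta=\lceil4d/k\rceil.$$
Since $k=\lceil N^{1/4}\rceil\le N^{1/3}\le d$ and $b\le d$, we have
\begin{equation}\label{eq:par}
\theta\le5d/k\qquad\text{and}\qquad k^2b\le n/8.
\end{equation}
Start with $W=V(G)$ and $S=F=\emptyset$. As long as $|W|>n/2$, perform the first of the following operations that applies.
\begin{itemize}
\item[(a)] If some $v\in W$ has fewer than $\varphi d$ neighbours in $W$, add the edges between $v$ and $W$ to $F$, and remove $v$ from $W$.
\item[(b)] If some non-empty $B\subseteq W$ with $|B|\le|W|/2$ has at most $\varphi|B|$ neighbours in $W\setminus B$, add these neighbours to $S$, and remove them and $B$ from $W$.
\item[(c)] Choose at most $k$ \emph{terminals} in $W$ by the rule given below, and a connected set $X\subseteq W$ of at most $k\varphi^{-2}$ vertices containing them. Add $X$ to $S$ and remove it from $W$.
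\end{itemize}
The set $X$ in (c) exists. Indeed, as (a) and (b) do not apply, every ball of radius $1$ in $G[W]$ has more than $\varphi d$ vertices. Also, a ball with at most $|W|/2$ vertices grows by a factor greater than $1+\varphi$ when its radius increases by $1$. So every ball of radius $1+\lceil\ln(N/\varphi)/\ln(1+\varphi)\rceil$ contains more than half of $W$. Since $N/\varphi=\varphi^{-21}$, the diameter of $G[W]$ is at most $\varphi^{-2}$. We take $X$ to be a union of shortest paths from one terminal to the others.

When the process stops, each component of $G-F-S$ is a vertex removed in (a), or lies in a set $B$ from (b), or lies in the final $W$. So it has at most $n/2$ vertices. Operation (a) contributes at most $\varphi dn$ edges to $F$, and (b) contributes at most $\varphi n$ vertices to $S$. It remains to choose the terminals so that (c) contributes at most $\varphi n$ vertices.

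The steps (c) are of two types. Each step of the first type also creates a set $Q$ of exactly $kb$ vertices, each adjacent to a terminal of that step. The \emph{load} of a vertex is the number of sets $Q$ created so far that contain it. Call a vertex \emph{light} if its load is less than $\theta$.

\emph{Type 1: at least $n/4$ vertices of $W$ are light.} Start with $Q=\emptyset$ and repeat the following $k$ times. By \eqref{eq:par}, at least $n/8$ light vertices of $W$ are not yet in $Q$. Each has at least $\varphi d$ neighbours in $W$, so some vertex of $W$ is adjacent to at least $b$ of them. Make this vertex a terminal and put $b$ of those neighbours into $Q$. No load ever exceeds $\theta$, so the number $M_1$ of steps of this type is at most $\theta n/(kb)$.

\emph{Type 2: more than $n/4$ vertices of $W$ have load $\theta$.} We choose $k$ terminals among these vertices, one at a time. The terminals already chosen in this step lie in fewer than $k\theta$ of the sets $Q$. These sets have total size at most $k^2b\theta\le\theta n/8$. Hence some vertex of $W$ with load $\theta$ lies in at most $\theta/2$ of them, and so in at least $\theta/2$ other sets $Q$. Make it the next terminal. In the end the terminals meet at least $k\theta/2\ge2d$ of the sets $Q$. Therefore $X$ is adjacent to the connected sets of at least $2d$ earlier steps of type~1.

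Let $M_2$ be the number of steps of type~2. The sets $X$ are disjoint, and contracting them gives a minor of $G$ with $M_1+M_2$ vertices and at least $2dM_2$ edges. Its density is at most $d$, so $M_2\le M_1$. The number of vertices that (c) adds to $S$ is thus at most
$$2M_1k\varphi^{-2}\le\frac{2\theta n}{b\varphi^2}\le\frac{80n}{k\varphi^3}\le80\varphi^2n\le\varphi n.\qedhere$$
\end{proof}

We now apply this lemma recursively, as in the construction of divisions of planar graphs \cite{Fre}. Given $\eps$, $K$ and $d$, a \emph{frame} on $[n]$ consists of non-empty sets $V_1,\dots,V_p\subseteq[n]$ and a set $F$ of pairs from $[n]$ such that
$$|V_i|\le Kd\ \text{ for all } i,\qquad\sum_i|V_i|\le(1+\eps)n,\qquad|F|\le\eps dn.$$
A graph on $[n]$ \emph{fits} the frame if all pairs in $F$ are edges and every other edge lies inside some $V_i$.

\begin{prop}\label{prop:frames}
For every $\eps>0$ there is $K=K(\eps)\ge2$ such that, for all $d\ge1$ and $n\ge1$, there is a family of at most $2^{\eps dn}$ frames on $[n]$ with the following property. Every $n$-vertex graph with no minor of density greater than $d$ is isomorphic to a graph that fits one of them.
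\end{prop}

\begin{proof}
Let $K\ge N_0$ be large. If $n\le Kd$, the frame with $V_1=[n]$ and $F=\emptyset$ suffices, so let $n>Kd$. Starting with the given graph $G$, we split every graph $J$ with $m=|J|>Kd$ as follows. Let $S$, $F_J$ and $\varphi$ be given by Lemma~\ref{lem:sep} for $J$. The components of $J-F_J-S$ have order at most $m/2$, so they can be grouped into two sets $A_1,A_2$ of at most $2m/3$ vertices each. Replace $J$ by the two graphs $J_i=(J-F_J)[A_i\cup S]$. Their orders satisfy
$$m_1+m_2=m+|S|,\qquad m/4\le m_i\le3m/4.$$
Let $V_1,\dots,V_p$ be the vertex sets of the graphs that remain at the end, and let $F$ be the union of the sets $F_J$. Then $Kd/4<|V_i|\le Kd$, and every edge of $G$ lies in $F$ or inside some $V_i$.

Put $\psi(m)=m(d/m)^{1/30}$, and let $\Psi$ be the sum of $\psi(|J|)$ over all graphs $J$ that were split. At each split we have $\varphi m\le\psi(m)$ and
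$$\psi(m_1)+\psi(m_2)\ge(4/3)^{1/30}\psi(m)\ge\tfrac{201}{200}\psi(m).$$
Summing the last inequality over all splits gives
$$\Psi\le200\sum_i\psi(|V_i|)\le200(4/K)^{1/30}\sum_i|V_i|.$$
On the other hand, $\sum_i|V_i|\le n+2\Psi$. So $\Psi\le\eps n/2$ if $K$ is large. It follows that $\sum_i|V_i|\le(1+\eps)n$ and $|F|\le d\Psi\le\eps dn$.

It remains to count. Number the vertices of each final graph arbitrarily. Given numberings of $J_1$ and $J_2$, number the vertices of $J$ by listing those of $J_1$ and then those of $J_2-S$. For each split, record $m_1$ and $m_2$, the numbers of the vertices of $S$ in both $J_1$ and $J_2$, and the set $F_J$ in the numbering of $J$. These records determine the frame in the resulting numbering of $G$.

Write $N=m/d>K$. For given $m$, the number of possible records of one split is at most
$$m^2\cdot m^{4\varphi m}\cdot(eN/\varphi)^{\varphi dm}.$$
Since $\varphi m\ge1$ and $\log m\le d\log N$, the logarithm of this number is at most $8\varphi dm\log N$. As $\varphi=N^{-1/20}$ and $K$ is large, the record can be written with a number of bits that depends only on $m$ and is at most $d\psi(m)$. Write the records in depth-first order, starting with that of $G$. A reader then knows $m$ before reading each record, and knows when to stop. We obtain a prefix-free code with words of length at most $d\Psi\le\eps dn$, so at most $2^{\eps dn}$ frames occur.
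\end{proof}

\begin{corollary}\label{cor:sigma}
Let $0<\eps\le1/6$ and $K=K(\eps)$. Let $\G$ be a minor-closed class of density $d\ge1$, and put $\sigma=\max_{m\le Kd}\sigma_m$. Then $\sigma\ge(1-3\eps)d$, and $\G$ contains at most $2^{(1+3\eps)\sigma n}$ unlabelled graphs with $n$ vertices. If $\G$ is addable, then
\begin{equation}\label{eq:sandwich}
\sigma-\log(4Kd)\le\log\gamma(\G[Kd])\le\log\gamma(\G)\le(1+3\eps)\sigma.
\end{equation}
\end{corollary}

\begin{proof}
Take a graph $G\in\G$ of density at least $(1-\eps)d$ and a frame that it fits. Then $\sum_ie(G[V_i])\ge(1-2\eps)d|G|$, so some $G[V_i]$ has density at least $(1-2\eps)d/(1+\eps)\ge(1-3\eps)d$. All its spanning subgraphs belong to $\G$. Hence $\sigma\ge(1-3\eps)d\ge d/2$.

A graph that fits a given frame is determined by the graphs $G[V_i]$. So the number of unlabelled $n$-vertex graphs in $\G$ is at most $2^{\eps dn+(1+\eps)\sigma n}\le2^{(1+3\eps)\sigma n}$. Together with Lemma~\ref{lem:lower}, this gives \eqref{eq:sandwich}.
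\end{proof}

We turn to the pieces. A graph is \emph{$\delta$-cut-dense} if there are at least $\delta|A||B|$ edges between $A$ and $B$ for every partition of its vertex set into two sets $A,B$. In such a graph, a few missing vertices of a minor can be supplied from a reserved set. This device is due to Thomason \cite{Tho}; see also the connector and projector of \cite{TW}. We include a proof of the version we need.

\begin{lemma}\label{lem:repair}
For every $\delta\in(0,1/2)$ there is $\beta>0$ such that every $\delta$-cut-dense graph $G$ of sufficiently large order $m$ has a set $Z$ of at most $\delta m$ vertices with the following property. Let $x_1,\dots,x_s$ be distinct vertices of a graph $H$, and let $a_j$ be the number of neighbours of $x_j$ outside $\{x_{j+1},\dots,x_s\}$. If $H-\{x_1,\dots,x_s\}$ is a minor of $G-Z$ and
$$\sum_{j=1}^s\bigl(1+\ln(1+a_j)\bigr)\le2\beta m,$$
then $H$ is a minor of $G$.
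\end{lemma}

\begin{proof}
Put $\ell=4/\delta$, $\eta=(\delta/8)(\delta/2)^{\ell}$ and $\beta=\eta^2/(8(1+\ell))$.

The minimum degree of $G$ is at least $\delta m/2$. If $S$ separates $G$ and $A$ is a smallest component of $G-S$, then $|A||S|\ge\delta|A|m/2$, so $|S|\ge\delta m/2$. By Menger's theorem, any two vertices are joined by at least $\delta m/2$ internally disjoint paths. At least $\delta m/4$ of these have at most $\ell$ interior vertices. Put each vertex into $Z$ independently with probability $\delta/2$. By the Chernoff bound and a union bound, for large $m$ there is an outcome in which
\begin{itemize}
\item $|Z|\le\delta m$, and every vertex has at least $\eta m$ neighbours in $Z$;
\item any two vertices are joined by at least $\eta m$ internally disjoint paths, each with at most $\ell$ interior vertices, all of them in $Z$.
\end{itemize}

Fix branch sets for $H-\{x_1,\dots,x_s\}$ in $G-Z$. We construct branch sets for $x_1,\dots,x_s$ inside $Z$, in this order, using at most $\eta m/2$ vertices in total. For $x_j$, pick one vertex from the branch set of each of its $a_j$ neighbours that are already present. Each picked vertex has at least $\eta m/2$ unused neighbours in $Z$. So for any set of picked vertices, some unused vertex of $Z$ is adjacent to a proportion of at least $\eta/2$ of them. Choosing greedily, we find a non-empty set of at most $1+(2/\eta)\ln(1+a_j)$ unused vertices of $Z$ that contains a neighbour of every picked vertex.

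Join consecutive members of this set by paths with at most $\ell$ interior vertices, all unused and in $Z$. This is possible because at most $\eta m/2$ of the $\eta m$ available paths are blocked. The result is a branch set for $x_j$ with at most $(1+\ell)(2/\eta)(1+\ln(1+a_j))$ vertices. These bounds sum to at most $4(1+\ell)\beta m/\eta=\eta m/2$, so the construction can be completed.
\end{proof}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\rho$-regular} if $e(A',B')/(|A'||B'|)$ differs from $e(A,B)/(|A||B|)$ by at most $\rho$ whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\rho|A|$ and $|B'|\ge\rho|B|$. It is \emph{$(\rho,\delta)$-regular} if in addition $e(A,B)\ge\delta|A||B|$. If this holds with $\rho\le\delta/2$, and $B'\subseteq B$ has size at least $\rho|B|$, then at most $\rho|A|$ vertices of $A$ have fewer than $\delta|B'|/2$ neighbours in $B'$.

The following is a weak form of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}, and uses their random greedy method. It is important for us that $\rho$ does not depend on $r$.

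\begin{lemma}\label{lem:embed}
For all $\Delta\ge1$ and $\delta,\lambda\in(0,1)$ there is $\rho\in(0,\delta/2]$ with the following property. Let $U_1,\dots,U_r$ be disjoint sets of $q>\log r$ vertices each in a graph $G$. Let $R$ be a graph on $[r]$ such that $(U_i,U_j)$ is $(\rho,\delta)$-regular for every edge $ij$ of $R$. Let $M$ be a graph of maximum degree at most $\Delta$, with a homomorphism $f\colon M\to R$ such that $|f^{-1}(i)|\le(1-\delta)q$ for all $i$. Then $G$ contains a copy of $M-Y$ for some set $Y$ of at most $\lambda rq$ vertices.
\end{lemma}

\begin{proof}
Put $\mu=\delta(\delta/2)^\Delta$, and choose $\rho\le\mu$ with $2^\Delta(\Delta\rho/\mu)^{\lambda/\Delta}\le1/4$. We process the vertices of $M$ in a fixed order. For a vertex $y$ not yet processed, let $P(y)$ be the set of vertices of $U_{f(y)}$ that are adjacent to the images of all embedded neighbours of $y$. When we reach $x$, we embed it at a uniformly random unused vertex of $P(x)$ if there are at least $\mu q$ of these. Otherwise we put $x$ into $Y$. This produces a copy of $M-Y$.

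Fix $i$ and a set $T\subseteq U_i$ with $|T|\ge\delta q$. The step that embeds $x$ \emph{harms} a later neighbour $y\in f^{-1}(i)$ of $x$ if $|P(y)\cap T|$ was at least $\mu q$ before the step, and falls to less than $\delta/2$ times its previous value. By regularity, the conditional probability that a given step harms some vertex, given the past, is at most $\Delta\rho/\mu$. Only the steps at neighbours of $f^{-1}(i)$ can do harm, and there are at most $\Delta q$ of them. So the probability that at least $\lambda q/\Delta$ steps do harm is at most
$$2^{\Delta q}(\Delta\rho/\mu)^{\lambda q/\Delta}\le4^{-q}.$$
There are at most $r2^q<4^q$ choices of $(i,T)$. Hence there is an outcome in which, for every $(i,T)$, at most $\lambda q$ vertices are harmed.

In this outcome, take $T$ to be the set of vertices of $U_i$ that are never used, so that $|T|\ge\delta q$. If $y\in f^{-1}(i)$ is not harmed, then $|P(y)\cap T|\ge(\delta/2)^\Delta\delta q=\mu q$ when $y$ is reached, and so $y\notin Y$. Thus $Y$ contains at most $\lambda q$ vertices of each $f^{-1}(i)$.
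\end{proof}

For a graph $\Gamma$ and a set $E$ of pairs of its vertices, let $\Gamma+E$ be obtained by adding these pairs as edges. A \emph{blow-up} of a graph is obtained by replacing its vertices by independent sets and its edges by complete bipartite graphs.

\begin{lemma}\label{lem:dense}
For every $\eps>0$ there is $\beta>0$ such that for every $\Delta\ge1$ there is $m_0$ with the following property. Let $\G$ be a $(\Delta,\beta)$-thin minor-closed class and let $m\ge m_0$. Then there is a family of at most $2^{\eps m^2}$ pairs $(\Gamma,E)$, where $\Gamma$ is a graph on $[m]$ whose components belong to $\G$ and $|E|\le\eps m^2$, such that every graph in $\G_m$ is a subgraph of some $\Gamma+E$.
\end{lemma}

\begin{proof}
Choose $\delta<1/10$ with $6\delta\log(e/(6\delta))\le\eps/2$; in particular $6\delta\le\eps$. Take $\beta$ from Lemma~\ref{lem:repair}. Given $\Delta$, put $\lambda=\beta/(1+\ln(1+\Delta))$ and take $\rho$ from Lemma~\ref{lem:embed}.

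First let $G\in\G$ be $\delta$-cut-dense and of large order $m$, and let $Z$ be given by Lemma~\ref{lem:repair}. By Szemer\'edi's regularity lemma \cite{Sze}, the vertices of $G-Z$ can be partitioned into sets $U_0,U_1,\dots,U_r$ with the following properties: $1/\delta\le r\le r_1$, where $r_1$ depends only on $\delta$ and $\rho$; $|U_0|\le\rho m$; the sets $U_1,\dots,U_r$ have a common size $q$; and all but at most $\rho r^2$ pairs of them are $\rho$-regular. Let $R$ be the graph on $[r]$ whose edges are the $(\rho,\delta)$-regular pairs. Choose $U_i'\subseteq U_i$ of size $\lfloor(1-\delta)q\rfloor$, and let $\Gamma$ be the blow-up of $R$ on $U_1',\dots,U_r'$.

At most $\delta m+\rho m+\delta m+r\le7\delta m/2$ vertices of $G$ lie outside $\Gamma$. The edges inside the sets $U_i$, those in irregular pairs, and those in pairs with fewer than $\delta q^2$ edges number at most $\delta m^2/2$ each. Hence all but at most $5\delta m^2$ edges of $G$ belong to $\Gamma$.

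We claim that $\Gamma\in\G$. Otherwise some excluded minor $H$ of $\G$ is a minor of $\Gamma$, and $|H|\le m$. Let $X$ be a set showing that $H$ is $(\Delta,\beta)$-thin. Represent $H-X$ by a subgraph $M$ of $\Gamma$ that consists of disjoint trees, one for each vertex, and one connecting edge for each edge. Prune the trees until every leaf of a non-trivial tree is incident with a connecting edge. The degree in $M$ of a vertex in the tree of $v$ is then at most the degree of $v$ in $H-X$, and so at most $\Delta$.

By Lemma~\ref{lem:embed}, $G-Z$ contains a copy of $M-Y$ with $|Y|\le\lambda m$. Let $X'$ be the set of vertices of $H-X$ whose trees meet $Y$. Then $|X'|\le\lambda m$, and $H-X-X'$ is a minor of $G-Z$. List the vertices of $X'$ followed by those of $X$. The sum in Lemma~\ref{lem:repair} is at most
$$|X'|\bigl(1+\ln(1+\Delta)\bigr)+\beta|H|\le2\beta m.$$
So $H$ is a minor of $G$, a contradiction. This proves the claim.

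Now let $G\in\G_m$ be arbitrary. Start with the trivial partition of $[m]$. As long as some part can be divided into sets $A,B$ with fewer than $\delta|A||B|$ edges between them, divide it. At the end, every part induces a $\delta$-cut-dense graph. Each pair of vertices is separated at most once, so at most $\delta m^2/2$ edges join different parts. The parts with fewer than $\delta m$ vertices contain at most $\delta m^2/2$ edges in total. There are at most $1/\delta$ other parts, and for large $m$ the argument above applies to each of them.

Let $\Gamma$ be the union of the resulting blow-ups, with all other vertices of $[m]$ added as isolated vertices, and let $E$ be the set of edges of $G$ not in $\Gamma$. The components of $\Gamma$ belong to $\G$, and $|E|\le6\delta m^2$. Moreover, $\Gamma$ is a blow-up of a graph with at most $r_2=\lceil r_1/\delta\rceil+1$ vertices. The number of possible pairs $(\Gamma,E)$ is therefore at most
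$$2^{r_2^2}\,r_2^{\,m}\,\bigl(e/(6\delta)\bigr)^{6\delta m^2}\le2^{\eps m^2},$$
provided that $m$ is large.
\end{proof}

Putting these pairs into the frames gives the statement from which the remaining results follow.

\begin{prop}\label{prop:containers}
For every $\eps\in(0,1)$ there are $K$ and $\beta>0$ such that for every $\Delta\ge1$ there is $d_0$ with the following property. Let $\G$ be a $(\Delta,\beta)$-thin minor-closed class of density $d\ge d_0$. For every $n$ there is a family of at most $2^{\eps dn}$ pairs $(\Gamma,E)$ on $[n]$ such that
\begin{itemize}
\item[(i)] $\Gamma$ is a union of graphs $\Gamma_1,\dots,\Gamma_p$ whose components belong to $\G$, with $|\Gamma_i|\le Kd$ and $\sum_i|\Gamma_i|\le(1+\eps)n$;
\item[(ii)] $|E|\le\eps dn$;
\item[(iii)] every $n$-vertex graph in $\G$ is isomorphic to a subgraph of some $\Gamma+E$.
\end{itemize}
In particular, $e(\Gamma)\le(1+\eps)dn$.
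\end{prop}

\begin{proof}
Put $\xi=\eps/3$ and $K=K(\xi)$. Take $\beta$ and $m_0$ from Lemma~\ref{lem:dense}, applied with $\xi/K$ in place of $\eps$, and let $d_0=m_0/\xi$.

For every $m\le Kd$, the graphs in $\G_m$ are covered by at most $2^{\xi dm}$ pairs of the kind described in that lemma, each with $|E|\le\xi dm$. For $m\ge m_0$ this follows from the lemma, since $(\xi/K)m^2\le\xi dm$. For $m<m_0$ we use a single pair, in which $\Gamma$ has no edges and $E$ consists of all pairs of vertices.

Take a frame $(V_1,\dots,V_p;F)$ from Proposition~\ref{prop:frames}, applied with $\xi$, and one such pair $(\Gamma_i,E_i)$ on each $V_i$. Let $\Gamma$ be the graph on $[n]$ formed by the $\Gamma_i$, and put $E=F\cup\bigcup_iE_i$. Then (i) and (iii) hold. Both $|E|$ and the logarithm of the number of choices are at most $\xi dn+\xi d(1+\xi)n\le\eps dn$. Finally, $e(\Gamma_i)\le d|\Gamma_i|$ for all $i$, which gives the last assertion.
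\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We may assume that $\eps<1/2$. Apply Proposition~\ref{prop:containers} with $\eps/3$. There are at most $2^{\eps dn/3}$ graphs $\Gamma+E$, and each has at most $(1+2\eps/3)dn$ edges. So $\G$ contains at most $2^{(1+\eps)dn}$ unlabelled graphs with $n$ vertices, and $|\G_n|\le n!\,2^{(1+\eps)dn}$.

If $\G$ is addable, then Corollary~\ref{cor:sigma}, applied with $\eps/6$, gives
$$\log\gamma(\G)\ge(1-\eps/2)d-\log\bigl(4K(\eps/6)\,d\bigr),$$
which is at least $(1-\eps)d$ for large $d$.
\end{proof}

\section{The structure of a random graph}\label{sec:random}

Since the upper and lower bounds match, a typical graph must use almost all the freedom that Proposition~\ref{prop:containers} allows. For vertex sets $A,B$, not necessarily disjoint, let $e_G(A,B)$ be the number of edges of $G$ with one end in $A$ and the other in $B$, each edge being counted once.

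\begin{theorem}\label{thm:random}
For every $\eps\in(0,1)$ there are $K$ and $\beta>0$ such that for every $\Delta\ge1$ there is $d_0$ with the following property. Let $\G$ be an addable $(\Delta,\beta)$-thin minor-closed class of density $d\ge d_0$, and let $R_n$ be uniformly random in $\G_n$. For large $n$, with probability at least $1-2^{-n}$, there are graphs $\Gamma_1,\dots,\Gamma_p\in\G$ on subsets of $[n]$, with union $\Gamma$, such that
\begin{itemize}
\item[(i)] $|\Gamma_i|\le Kd$ for all $i$, $\ \sum_i|\Gamma_i|\le(1+\eps)n$, and $e(\Gamma)\ge(1-\eps)dn$;
\item[(ii)] all but at most $\eps dn$ edges of $R_n$ belong to $\Gamma$;
\item[(iii)] $|e_{R_n}(A,B)-\frac12e_\Gamma(A,B)|\le\eps dn$ for all $A,B\subseteq[n]$.
\end{itemize}
In particular, $|e(R_n)-dn/2|\le2\eps dn$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:containers} with $\xi=\eps^2/32$, and relabel its pairs in all possible ways. This gives at most $n!\,2^{\xi dn}$ pairs $(\Gamma,E)$ such that every graph in $\G_n$ is a subgraph of some $\Gamma+E$. The graphs $\Gamma_i$ belong to $\G$, because $\G$ is closed under disjoint unions. Call a spanning subgraph of $\Gamma+E$ \emph{atypical} if $e(\Gamma)<(1-\eps)dn$ or if it violates (iii). A spanning subgraph that is not atypical satisfies (i)--(iii).

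If $e(\Gamma)<(1-\eps)dn$, then $\Gamma+E$ has at most $2^{(1-\eps+\xi)dn}$ spanning subgraphs. Otherwise, choose a spanning subgraph uniformly at random. The set $E$ affects the quantity in (iii) by at most $\eps dn/2$, and $\Gamma$ has at most $2dn$ edges. By Hoeffding's inequality, (iii) fails for a given pair $A,B$ with probability at most $2\exp(-\eps^2dn/4)$. In both cases, the number of atypical subgraphs is at most
$$2^{(1+2\xi)dn}\cdot2^{2n+1-\eps^2dn/4}.$$
The lower bound in the proof of Theorem~\ref{thm:thin} gives $|\G_n|\ge n!\,2^{(1-\xi)dn}$ when $d$ and then $n$ are large. So the probability that $R_n$ is atypical for some pair is at most
$$2^{4\xi dn+2n+1-\eps^2dn/4}=2^{2n+1-\eps^2dn/8}\le2^{-n},$$
provided that $d\ge32/\eps^2$. For the last assertion, take $A=B=[n]$.
\end{proof}

Each $\Gamma_i$ has density at most $d$, so (i) forces most of the pieces, weighted by their order, to be almost extremal. For example, if $H$ is a large $2$-connected planar graph with $h$ vertices, then the average degree of the random $H$-minor-free graph is $(1+o(1))\max\{h/2,h-\alpha(H)\}$, with probability tending to $1$ as $n\to\infty$. Here $o(1)$ tends to $0$ as $h\to\infty$.

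\section{Extension to all addable minor-closed classes}\label{sec:ext}

Thinness was not used before Lemma~\ref{lem:dense}, so the first part of the proof says something about every addable minor-closed class. Let $B(z)$ and $C^\bullet(z)$ be the exponential generating functions of the blocks and of the rooted connected graphs in such a class. The class is \emph{subcritical} if the value of $C^\bullet$ at its radius of convergence is smaller than the radius of convergence of $B$. It is proved in \cite{GW} that every minor-closed class is contained in a subcritical one. We obtain an approximation from the inside.

\begin{theorem}\label{thm:general}
For every $\eps>0$ there are $K$ and $d_0$ such that the following holds for every addable minor-closed class $\G$ of density $d\ge d_0$. The class $\G[Kd]$ is addable, minor-closed and subcritical, and
$$\gamma(\G[Kd])\ge\gamma(\G)^{1-\eps}.$$
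Moreover, $(1-\eps)d\le\log\gamma(\G)\le Kd$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:sigma} with $\xi=\min\{\eps/4,1/6\}$ and $K=K(\xi)$. For large $d$ we have $\log(4Kd)\le\xi d/2\le\xi\sigma$, so \eqref{eq:sandwich} becomes
$$(1-\xi)\sigma\le\log\gamma(\G[Kd])\le\log\gamma(\G)\le(1+3\xi)\sigma.$$
All the inequalities follow, since $(1-3\xi)d\le\sigma\le Kd/2$.

For $\G[Kd]$, the series $B$ is a polynomial of degree at least $2$, so its radius of convergence is infinite. We have $C^\bullet(z)=z\exp(B'(C^\bullet(z)))$, and the value of $C^\bullet$ at its radius of convergence is the positive solution $\tau$ of $\tau B''(\tau)=1$ (see \cite[Section~VI.7]{FS}). This value is finite, so the class is subcritical.
\end{proof}

On the other hand, the conclusion of Theorem~\ref{thm:main} does not extend to all excluded minors. The next argument is the first moment calculation of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}, in the form used for general $H$ in \cite{MT}.

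\begin{prop}\label{prop:fail}
If $h$ is large and $H$ is a $2$-connected $D$-regular graph with $h$ vertices and $D\ge(\ln h)^2$, then $\log\gamma(H)\ge1.2\,c(H)$.
\end{prop}

\begin{proof}
Put $w=0.65\sqrt{\log D}$ and $m=\lfloor wh\rfloor$, and let $G$ be a uniformly random graph on $[m]$. Fix disjoint non-empty sets $T_v\subseteq[m]$ for $v\in V(H)$. Since $H$ is regular, the average of $(|T_u|+|T_v|)/2$ over its edges $uv$ is at most $w$. So for at least $hD/42$ edges this quantity is at most $1.05w$, and for these edges $|T_u||T_v|\le0.47\log D$. The probability that $G$ has an edge between $T_u$ and $T_v$ for all edges $uv$ of $H$ is thus at most $\exp(-hD^{0.53}/42)$.

The number of choices for the sets $T_v$ is at most $(h+1)^m\le\exp(2wh\sqrt D)$. Hence, for large $h$, at least half of all graphs on $[m]$ have no $H$ minor. By Lemma~\ref{lem:lower},
$$\log\gamma(H)\ge\frac{m-1}{2}-1-\log(4m)\ge0.39\,h\sqrt{\ln D}.$$
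Thomason and Wales \cite{TW} proved that every graph $H$ of average degree $D$ satisfies $c(H)\le(0.319\ldots+o(1))h\sqrt{\ln D}$ as $D\to\infty$, and the result follows.
\end{proof}

So $\log\gamma(H)$ is asymptotic to $c(H)$ for regular graphs of bounded degree, but not for those of degree $(\ln h)^2$ or more. Our use of the regularity lemma gives no useful information in most of the range between these two. It seems plausible that the conclusion of Theorem~\ref{thm:main} holds whenever $H$ has $o(h\log h)$ edges, but we have not been able to prove this.

\end{document}
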